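\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\WW}{\mathbb W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Nor}{\mathsf N}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{The sharp smoothness threshold for Bernstein--von Mises theorems\\
for the drift of a multi-dimensional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trajectory $(X_t:0\le t\le T)$ of the diffusion
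\[ dX_t=b(X_t)\,dt+dW_t \]
in $\R^d$ is observed, where $b$ is an unknown periodic vector field of H\"older
smoothness $s>0$. Nickl and Ray proved a nonparametric Bernstein--von Mises
theorem for $b$, with an efficient posterior mean, for $d\le3$ and sufficiently
large $s$. We show, in every dimension, that some sequence of priors has this
property at all $s$-smooth drifts if and only if $s>d/4-1$. One sequence of
priors serves the whole range. If a H\"older ball is given, the posterior can in
addition be made to contract in supremum norm at the rate
$(\log T/T)^{s/(2s+d)}$. We also give an explicit estimator that is efficient in
the whole range, and at which Gaussian wavelet posteriors can be re-centred. At
the threshold no estimator of $\int b$ is efficient at every drift, and below it
a factor of at least $\sqrt{\log T}$ is lost in the rate.
\end{abstract}

\tableofcontents

\section{Introduction}

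Let $W$ be a standard Brownian motion in $\R^d$, let $b$ be a one-periodic vector
field, and let $X$ solve
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dW_t,\qquad X_0=x_0\in\R^d,\quad t\ge0 .
\end{equation}
The data consist of the path $X^T=(X_t:0\le t\le T)$. We ask how smooth the true
drift $b_0$ has to be for a posterior distribution to give efficient frequentist
inference on $b_0$ at rate $1/\sqrt T$, as $T\to\infty$.

Kernel estimation of a multi-dimensional drift is studied in
\cite{DR07,S15,AS22}. The starting point of this paper is the work of Nickl and
Ray \cite{NR}, who used truncated Gaussian wavelet priors. With $\hat b_T$ the
posterior mean, they proved that the posterior law of $\sqrt T(b-\hat b_T)$
approaches a Gaussian white noise measure $\cN_{b_0}$ in dual Besov spaces, and
that $\sqrt T(\hat b_T-b_0)$ has the same limit, which is the efficient one
(\cite{NR}, Theorems 3 and 4). These theorems require $d\le 3$, and $b_0\in C^s$
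with $s>1$, $s>2$, $s>4$ for $d=1,2,3$ respectively. The restriction on $d$ comes
from semiparametric bias terms. Since then, Giordano and Ray \cite{GR22,GR25}
have treated the reversible model $b=\nabla B$ in all dimensions. They obtain
Bernstein--von Mises theorems for real-valued functionals of $B$, for Gaussian
priors under drift smoothness $s>d$. Deo \cite{Deo} proved Donsker theorems for
the occupation measure for all $d\ge2$. To our knowledge, the smoothness that is
really needed for efficient inference on $b$ has not been determined.

We determine it here. For $s>0$ and any $d\ge1$,
\begin{center}\emph{the two limit theorems of \cite{NR} hold at every
$b_0\in C^s$, for some sequence of priors,\\ if and only if $s>d/4-1$.}
\end{center}
In particular, H\"older continuity of any order suffices when $d\le4$. The
positive part (Theorem \ref{thm:bvm}) is proved in multiscale norms that are
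stronger than those of \cite{NR}. The priors in it are not Gaussian, and their
mixing weights solve a very large concave programme, so that it is an existence
result. Its explicit counterpart is Theorem \ref{thm:explicit}: the Gaussian
posterior of \cite{NR}, shifted to an estimator given by a closed formula, has
both limit properties in the same range. The negative part (Theorem
\ref{thm:lower}) applies to all estimators, includes the endpoint, and exhibits a
fixed drift at which efficiency fails.

The number $d/4-1$ can be understood heuristically as follows. The path gives
unbiased estimates of the invariant density $\mu_b$ and of the product $b\mu_b$,
and $b$ is their ratio. For $d\ge3$ a cube of side $h$ is visited about
$Th^{d-2}$ times, so the denominator can be resolved down to
$h\approx T^{-1/(d-2)}$. This is far below the scale at which $b$ itself can be
estimated. Since $b\in C^s$ and $\mu_b\in C^{s+1}$, the finer scales contribute
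$h^{2s+1}$ to a smooth linear functional of $b$, and this is $o(T^{-1/2})$
exactly when $s>d/4-1$. This argument alone does not give a lower bound, because
a single visit to a cube already carries information on the correlations of $b$
inside it. Section \ref{sec:lowerproof} quantifies that information.

Several ideas in the proofs are borrowed. Smoothness thresholds for nonlinear
functionals, and their attainment by unbiased estimation of polynomials, go back
to \cite{BR88,BM95,KP96}; see also \cite{RLTV,LMNR} on higher order influence
functions and \cite{KL} on products of estimates from independent subsamples.
Lower bounds by mixtures over random signs are used in \cite{BM95,RTLV}, and at a
fixed parameter in \cite{RB90}. The multiscale framework is that of Castillo and
Nickl \cite{CN13,CN14}. Our priors combine perturbations in least favourable
directions (compare \cite{RV20}), spike-and-slab coefficients (compare
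\cite{HRS}) and Wald's least favourable distributions \cite{Wald}. Corrections of
the centre of a posterior appear in \cite{CR15,Yiu,Rosa}.

\section{Main results}

\subsection{Basic notation and definitions}

We identify periodic functions with functions on $\T^d=\R^d/\mathbb Z^d$, and
write $\langle\cdot,\cdot\rangle$ for the $L^2(\T^d)$ inner product. For $s>0$
let $C^s=B^s_{\infty\infty}(\T^d)$, with norm
$\sup_{j\ge0}2^{js}\|\Delta_jf\|_\infty$, where $\Delta_j$ are Littlewood--Paley
projections. This is the usual H\"older space if $s\notin\mathbb N$, and contains
it otherwise. The ball of radius $B$ of $C^s$ vector fields is $\cB(s,B)$. We
refer to \cite{ST,GN} for Besov spaces and wavelets. For a random variable $Y$ we
put $\|Y\|_p=(E|Y|^p)^{1/p}$, and $\nu(f)$ or $\nu[f]$ stands for $\int f\,d\nu$.

Fix a periodised tensor Daubechies basis of regularity $S>d$. Multiplying its
elements by the coordinate vectors gives an orthonormal basis $(\phi_i:i\ge1)$ of
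$L^2(\T^d;\R^d)$. We order it by non-decreasing resolution level $l_i\ge0$, with
$\phi_1=(1,0,\dots,0)$. Then $i\simeq2^{l_id}$, the field $\phi_i$ is supported
in a cube of side $\lesssim2^{-l_i}$, and
$\|\phi_i\|_\infty+2^{-l_i}\|\nabla\phi_i\|_\infty\lesssim2^{l_id/2}$.

Put $\omega_i=\sqrt{4+\log i}$ and fix weights $w_i\ge\omega_i$ such that
$\varrho_k=\sup_{i>k}\omega_i/w_i\to0$. The multiscale space of \cite{CN14} is
the separable Banach space
\[
\cM=\{x=(x_i):x_i/w_i\to0\},\qquad \|x\|_\cM=\sup_i|x_i|/w_i ,
\]
in which a vector field is identified with its coefficient sequence. For
$w_i=\omega_i^2$ it embeds continuously into $(B^\rho_{1\infty})^*$ for every
$\rho>d/2$, because
$\|x\|_{(B^\rho_{1\infty})^*}\lesssim\sum_l2^{-l(\rho-d/2)}\max_{l_i=l}|x_i|$
for $d/2<\rho<S$. These are the spaces used in \cite{NR}.

Let $\cW$ be the $1$-Wasserstein distance on $\cM$, which dominates the bounded
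Lipschitz distance. Let $\cW_k$ be the $1$-Wasserstein distance between the laws
of the first $k$ coordinates, for the maximum norm. For random elements $x,x'$
of $\cM$,
\begin{equation}\label{split}
\cW(\cL(x),\cL(x'))\le \cW_k(\cL(x),\cL(x'))
+\varrho_k\Big(E\sup_{i>k}\frac{|x_i|}{\omega_i}
+E\sup_{i>k}\frac{|x'_i|}{\omega_i}\Big).
\end{equation}
If $x$ is centred Gaussian, a union bound gives
$E\sup_i|x_i|/\omega_i\lesssim\sup_i\|x_i\|_2$.

\subsection{Diffusions with periodic drift; likelihood and posterior}

For bounded measurable $b$, equation \eqref{sde} has a unique weak solution,
which is a strong Markov process. We write $P_b$ for the law of $X^T$. By
Girsanov's theorem its log-density with respect to Wiener measure is
\[
\ell_T(b)=\int_0^Tb(X_t)\cdot dX_t-\frac12\int_0^T|b(X_t)|^2dt ,
\]
and a prior $\Pi$ gives the posterior $d\Pi(b|X^T)\propto e^{\ell_T(b)}d\Pi(b)$.
The process $X$ modulo $\mathbb Z^d$ has a unique invariant density $\mu_b$,
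which is bounded above and away from zero (Lemma \ref{lem:app}). Let $\cN_b$ be
the centred Gaussian law on $\cM$ with covariance
\[
G_b(i,i')=\int_{\T^d}\frac{\phi_i\cdot\phi_{i'}}{\mu_b}\,dx .
\]
This is the inverse of the Fisher information, see Section 2.5 of \cite{NR}.

We say that priors $(\Pi_T)$ have the \emph{Bernstein--von Mises property at
$b_0$} if, with $\bar b_T$ the posterior mean, under $P_{b_0}$ and as
$T\to\infty$,
\begin{equation}\label{bvm}
\cW\big(\cL(\sqrt T(b-\bar b_T)\,|\,X^T),\,\cN_{b_0}\big)\to^{P}0
\quad\text{and}\quad
\sqrt T(\bar b_T-b_0)\to^d\cN_{b_0}\ \text{ in }\cM .
\end{equation}
For $w_i=\omega_i^2$ this implies the conclusions of Theorems 3 and 4 of
\cite{NR}.

\subsection{Bernstein--von Mises theorems for $b$}\label{sec:bvm}

Throughout, $s_d=\max(d/4-1,0)$.

\begin{theorem}\label{thm:bvm}
Let $d\ge1$.

(i) There is a sequence of priors $(\Pi_T)$ that has the Bernstein--von Mises
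property at every $b_0\in\bigcup_{s>s_d}C^s$.

(ii) Given $s_d<s<S$ and $B>0$, there is a sequence of priors $(\Pi_T)$ that has
the Bernstein--von Mises property at every $b_0\in\cB(s,B)$ and also satisfies,
for every $M_T\to\infty$,
\[
\sup_{b_0\in\cB(s,B)}E_{b_0}\Pi_T\Big(b:\|b-b_0\|_\infty\ge
M_T\big(\tfrac{\log T}{T}\big)^{\frac{s}{2s+d}}\,\Big|\,X^T\Big)\to0 .
\]
\end{theorem}

The priors in (i) use no knowledge of $s$ or of the size of $b_0$. Those in (ii)
depend on $s$ and $B$. The rate in (ii) is the classical one for supremum norm
loss, whereas Theorem 2 of \cite{NR} loses a logarithmic factor for $d\le4$ and a
power of $T$ for $d\ge5$. Together with Theorem \ref{thm:lower} below we obtain:

\begin{corollary}\label{cor}
Let $d\ge1$ and $s>0$. A sequence of priors with the Bernstein--von Mises
property at every $b_0\in C^s$ exists if and only if $s>d/4-1$.
\end{corollary}

\subsection{An explicit centring, and Gaussian priors}\label{sec:explicit}

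Set $D=\max(d-2,1/2)$, so that $D<d$. For large $T$ define $N$, $\tau$, $h$ and
an integer $L$ by
\[
N=\lceil\log^3T\rceil,\qquad \tau=\frac TN-\log T,\qquad
h^{-D}=\frac{T}{\log^{12}T},\qquad 2^L\simeq T^{1/d},
\]
and let $i_T\simeq T$ be the number of indices with $l_i\le L$. Cut $[0,T]$ into
$N$ equal intervals and remove the first $\log T$ units of time from each. This
leaves blocks $I_1,\dots,I_N$ of length $\tau$. Put
\[
\hat\mu_n(f)=\frac1\tau\int_{I_n}f(X_t)\,dt,\qquad
\hat\jmath_n(f)=\frac1\tau\int_{I_n}f(X_t)\cdot dX_t .
\]
Through its Fourier coefficients, $\hat\jmath_n$ is a random element of the
Sobolev space $H^{-d}$. It can thus be evaluated at data-dependent fields in
$H^d$, and at a fixed field it agrees almost surely with the It\^o integral.

Let $K\in C_c^\infty(\R^d)$ be even, with integral one and vanishing moments of
orders $1,\dots,d+1$, and let $K_h$ be the periodisation of $h^{-d}K(\cdot/h)$.
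We define $\tilde b_T$ by $\langle\tilde b_T,\phi_i\rangle=0$ for $i>i_T$ and
\begin{equation}\label{est}
\langle\tilde b_T,\phi_i\rangle=\sum_{n=1}^N\int_0^{1/\log T}
\hat\jmath_n\Big(\phi_i\prod_{k\ne n}\big(1-v\,K_h*\hat\mu_k\big)\Big)\,dv,
\qquad i\le i_T .
\end{equation}
The product is designed so that, for independent blocks, the integral over $v$
divides by $K_h*\mu_b$ almost without bias. No tuning parameter depends on $s$.

\begin{theorem}\label{thm:explicit}
Let $d\ge1$, $s>s_d$ and $b_0\in C^s$.

(i) Under $P_{b_0}$ we have $\sqrt T(\tilde b_T-b_0)\to^d\cN_{b_0}$ in $\cM$.

(ii) Consider the Gaussian prior $b=\sum_{l_i\le J}\sigma_{l_i}g_i\phi_i$, with
independent standard normal $g_i$, any fixed $\sigma_l>0$, and any
$J=J_T\to\infty$ with $2^{Jd}\lesssim T$. If $\hat b_T$ is its posterior mean,
then $\cW(\cL(\sqrt T(b-\hat b_T)|X^T),\cN_{b_0})\to0$ in $P_{b_0}$-probability.
\end{theorem}

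Hence the law of $b-\hat b_T+\tilde b_T$ given $X^T$ satisfies both limits in
\eqref{bvm}. Part (ii) is elementary. We do not claim that $\hat b_T$ itself is
efficient in this range.

\subsection{Lower bounds}\label{sec:lower}

The obstruction is visible in the first coefficient
$\theta(b)=\langle b,\phi_1\rangle$, the mean of the first component of $b$.

\begin{theorem}\label{thm:lower}
Let $d\ge5$ and let $\hat\theta_T=\hat\theta_T(X^T)$ be any estimators.

(i) For every $z>0$ there is $b_0\in C^{d/4-1}$ with $\|b_0\|_\infty\le1$ and
\[
\limsup_{T\to\infty}P_{b_0}\big(\sqrt T\,|\hat\theta_T-\theta(b_0)|\ge z\big)
\ge1/4 .
\]
(ii) If $0<s<d/4-1$, there are $c=c(d,s)>0$ and $b_0\in C^s$ with
\[
\limsup_{T\to\infty}P_{b_0}\big(|\hat\theta_T-\theta(b_0)|\ge
c\sqrt{(\log T)/T}\,\big)\ge1/4 .
\]
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor}]
Sufficiency is Theorem \ref{thm:bvm}(i). Let $0<s\le d/4-1$. By Lemma
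\ref{lem:app}, the variance $G_{b_0}(1,1)$ is bounded by a constant depending
only on $d$ when $\|b_0\|_\infty\le1$. So Theorem \ref{thm:lower}(i), with
$\hat\theta_T=\theta(\bar b_T)$ and $z$ large, gives $b_0\in C^{d/4-1}\subset C^s$
at which the second limit in \eqref{bvm} fails.
\end{proof}

The same argument excludes any other centring of the posterior. We do not
determine the exact rate of estimation below the threshold.

\section{Proofs for Section \ref{sec:explicit}}

\subsection{Concentration of local additive functionals}

The last step of the next proof is the John--Nirenberg argument for processes,
see for instance \cite{Le}.

\begin{lemma}\label{lem:conc}
Let $\|b\|_\infty\le B$, let $Q\subset\T^d$ be a cube of side $r\le1$, and let
$f$ be measurable with $|f|\le1_Q$. Put $\kappa(t)=r^{d-D}+tr^d$. For any initial
distribution, $t>0$ and $p\ge1$, with constants depending only on $d$ and $B$,
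\[
\Big\|\sup_{u\le t}\Big|\int_0^uf(X)\cdot dW\Big|\Big\|_p\lesssim
p\sqrt{\kappa(t)},\qquad
\Big\|\sup_{u\le t}\Big|\int_0^u\big(f(X_v)-\mu_b(f)\big)dv\Big|\Big\|_p
\lesssim p\sqrt{r^{d-D}\kappa(t)} ,
\]
where $f$ is vector-valued in the first bound and scalar in the second.
\end{lemma}

\begin{proof}
Let $\mathsf P_u$ be the transition semigroup on $\T^d$ and
$\bar f=f-\mu_b(f)$. In every dimension
$\int_0^1\min(1,r^du^{-d/2})du\lesssim r^{d-D}$. So Lemma \ref{lem:app}(a) gives
\[
\sup_xE_x\int_0^t\big(1_Q+|\bar f|\big)(X_u)\,du\lesssim\kappa(t),\qquad
\int_0^\infty\|\mathsf P_u\bar f\|_\infty du\lesssim r^{d-D}.
\]
Let $A_u$ be either of the two integrals in the lemma. For $u\le t$, the It\^o
isometry gives $E_xA_u^2\lesssim\kappa(t)$ in the first case. In the second,
\[
E_xA_u^2=2E_x\int_0^u\bar f(X_v)\int_0^{u-v}\mathsf P_{v'}\bar f(X_v)\,dv'\,dv
\lesssim r^{d-D}\kappa(t).
\]
Let $a=\sup_x\sup_{u\le t}E_x|A_u|$, which we may assume positive, and let
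$\sigma$ be the first time at which $|A|=4a$. By the strong Markov property,
$4aP_x(\sigma\le t)\le E_x|A_t|+E_x[|A_t-A_\sigma|;\sigma\le t]\le2a$.
Iterating gives $P_x(\sup_{u\le t}|A_u|\ge4ak)\le2^{-k}$ for $k\in\mathbb N$, and
the moment bounds follow.
\end{proof}

\subsection{A linear expansion of $\tilde b_T$}

Write $\WW_T(f)=T^{-1/2}\int_0^Tf(X_t)\cdot dW_t$, and
$\hat\mu^T(f)=T^{-1}\int_0^Tf(X_t)dt$.

\begin{proposition}\label{prop:lin}
Let $s>s_d$ and $B>0$. For large $T$, uniformly in $b\in\cB(s,B)$, $i\le i_T$ and
$2\le p\le2\log T$, we have under $P_b$
\[
\big\|\sqrt T\langle\tilde b_T-b,\phi_i\rangle-\WW_T(\phi_i/\mu_b)\big\|_p
\lesssim\frac1{\log T},\qquad \|\WW_T(\phi_i/\mu_b)\|_p\lesssim\sqrt p .
\]
\end{proposition}

\begin{proof}
We may assume $s\le d/2$. Write $\mu=\mu_b$ and $\mu_h=K_h*\mu$. By Lemma
\ref{lem:app}, $\mu$ and $\mu_h$ are bounded in $C^{s+1}$, we have
$\|\mu-\mu_h\|_\infty\lesssim h$, and both are bounded away from zero. Below,
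$\gamma>0$ denotes small constants. As $D<d$, we have $h2^L\le T^{-\gamma}$ and
$2^{LD}\le T^{1-\gamma}$. Let $Q_i$ be a cube of side $\simeq2^{-l_i}$, or the
whole torus, that contains the sum of the supports of $\phi_i$ and $K_h$.

The Burkholder--Davis--Gundy inequality holds with constant $C\sqrt p$ for
continuous martingales \cite{BY}. By Lemma \ref{lem:conc},
$\|2^{l_id}\hat\mu^T(Q_i)\|_p\lesssim1+p(2^{LD}/T)^{1/2}\lesssim1$. This proves
the second claim. Lemma \ref{lem:conc} also gives, for any initial law,
\begin{equation}\label{block}
|f|\le2^{l_id/2}1_{Q_i}\quad\Longrightarrow\quad
\Big\|\frac1\tau\int_{I_n}f(X)\cdot dW\Big\|_p+\|(\hat\mu_n-\mu)(f)\|_p
\lesssim\frac p{\sqrt\tau}.
\end{equation}

\emph{Step 1: expansion.} Put $j(f)=\mu(f\cdot b)$, $\zeta_n=\hat\jmath_n-j$,
$\epsilon_n=K_h*\hat\mu_n-\mu_h$, and $\epsilon_\cI=\prod_{k\in\cI}\epsilon_k$
for $\cI\subset\{1,\dots,N\}$. Note that
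\begin{equation}\label{zeta}
\zeta_n(f)=\frac1\tau\int_{I_n}f(X)\cdot dW+(\hat\mu_n-\mu)(f\cdot b),\qquad
\int f\epsilon_n\,dx=(\hat\mu_n-\mu)(K_h*f).
\end{equation}
Multiplying out the product in \eqref{est},
\begin{equation}\label{expand}
\langle\tilde b_T,\phi_i\rangle=\sum_{r=0}^{N-1}\frac{(-1)^r}{N_r}
\sum_{|\cI|=r}\sum_{n\notin\cI}(j+\zeta_n)(c_r\epsilon_\cI\phi_i),\qquad
c_r=N_r\int_0^{1/\log T}v^r(1-v\mu_h)^{N-1-r}dv,
\end{equation}
where $N_r=(N-r)\binom Nr$ is the number of pairs $(\cI,n)$ with $|\cI|=r$ and
$n\notin\cI$. If the upper limit in $c_r$ is increased to $1/\mu_h$, the Beta
integral gives exactly $\mu_h^{-r-1}$. Since $N\ge\log^3T$, it follows that
\begin{equation}\label{cr}
0\le c_r\le C^{r+1}\ \text{ for all }r,\qquad
\|c_r-\mu_h^{-r-1}\|_\infty\lesssim N^2(1-\gamma/\log T)^{N-2}\le T^{-2}
\ \text{ for }r=0,1 .
\end{equation}

\emph{Step 2: the deterministic term.} By \eqref{cr},
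$j(c_0\phi_i)-\langle b,\phi_i\rangle
=\int\phi_i\cdot(b/\mu_h)(\mu-\mu_h)\,dx+O(T^{-2})$.
Since $s>s_d$, we can fix $t\in(0,s)$ with $s+1+t>D/2$. The moment conditions on
$K$ give
$\|\Delta_l(\mu-\mu_h)\|_\infty\lesssim\min(1,(2^lh)^{d+2})2^{-l(s+1)}$, so
$\|\mu-\mu_h\|_{B^{-t}_{\infty\infty}}\lesssim h^{s+1+t}$. The multiplier
inequality for $B^t_{11}$ gives
\[
\|\phi_i\cdot b/\mu_h\|_{B^t_{11}}\lesssim
\|\phi_i\|_{B^t_{11}}\|b/\mu_h\|_{C^s}\lesssim2^{l_i(t-d/2)}\le1 .
\]
By duality, $|j(c_0\phi_i)-\langle b,\phi_i\rangle|\lesssim h^{s+1+t}+T^{-2}
\lesssim T^{-1/2-\gamma}$.

\emph{Step 3: terms of higher order.} These are the terms of \eqref{expand} with
$\zeta_n$ and $r\ge1$, and those with $j$ and $r\ge2$. By Lemma \ref{lem:conc},
$\|\epsilon_n(x)\|_p\lesssim p(h^{-D}/\tau)^{1/2}\lesssim p\log^{-9/2}T$ for each
$x$. The function $\epsilon_n$ has Lipschitz constant $O(h^{-d-1})$. Taking the
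maximum over a grid of size polynomial in $T$, with $p=2\log T$, we get for any
initial law
\begin{equation}\label{supeps}
\big\|\,\|\epsilon_n\|_\infty\big\|_{2\log T}\le\delta:=C\log^{-7/2}T .
\end{equation}
By Lemma \ref{lem:app}(a), the joint law of the $N$ blocks of the path on $\T^d$
has density at most $(1+CT^{-\gamma})^N\le2$ with respect to the law of $N$
independent stationary blocks. It therefore suffices to bound moments under the
latter law.

Conditioning on all blocks except the $n$th and using \eqref{block}--\eqref{zeta},
\eqref{cr}, and then independence and \eqref{supeps}, we obtain
\[
\|\zeta_n(c_r\epsilon_\cI\phi_i)\|_p\lesssim C^{r+1}\delta^r\,p/\sqrt\tau .
\]
For $k\in\cI$ we have $j(c_r\epsilon_\cI\phi_i)
=(\hat\mu_k-\mu)\big(K_h*(c_r\epsilon_{\cI\setminus\{k\}}\mu\,\phi_i\cdot b)\big)$.
Conditioning on all blocks except the $k$th gives in the same way
\[
\|j(c_r\epsilon_\cI\phi_i)\|_p\lesssim C^{r+1}\delta^{r-1}p/\sqrt\tau .
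\]
For each $r$, \eqref{expand} is an average of such terms. After multiplication by
$\sqrt T$, their total has norm
$\lesssim p\sqrt{T/\tau}\sum_{r\ge1}(C\delta)^r\lesssim1/\log T$.

\emph{Step 4: the linear terms.} By \eqref{zeta}, the remaining terms add up to
\[
\frac1N\sum_{n=1}^N\Big[\frac1\tau\int_{I_n}(c_0\phi_i)(X)\cdot dW
+(\hat\mu_n-\mu)(f_i)\Big],\qquad
f_i=c_0\,\phi_i\cdot b-K_h*(c_1\mu\,\phi_i\cdot b).
\]
Both $c_0$ and $c_1\mu$ are within $O(h+T^{-2})$ of $1/\mu$. Moreover
$\phi_i\cdot b/\mu$ differs from its convolution with $K_h$ by at most
$C2^{l_id/2}(h^{s\wedge(1/2)}+h2^{l_i})$. Hence
\[
|f_i|+|c_0\phi_i-\phi_i/\mu|\lesssim T^{-\gamma}2^{l_id/2}1_{Q_i}.
\]
By \eqref{block} we may drop $f_i$ and replace $c_0$ by $1/\mu$, at a cost
$O(T^{-1/2-\gamma})$. By Lemma \ref{lem:conc}, the $N$ removed time intervals
contribute at most $CT^{-1/2}Np(2^{LD}+\log T)^{1/2}\lesssim T^{-\gamma}$ to
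$\WW_T(\phi_i/\mu)$. Finally $T/(N\tau)=1+O(T^{-1}\log^4T)$, and the first claim
follows.
\end{proof}

From now on let $Z(b)=\sqrt T(b-\tilde b_T)$, with coefficients $Z_i(b)$. For
$M>0$ and $k\ge0$ put
\[
R_k(x)=\sup_{i>k}\big(|x_i|/\omega_i-M\big)_+ .
\]

\begin{lemma}\label{lem:tail}
Let $s>s_d$ and $B>0$. For $M\ge M_0(d,s,B)$, large $T$ and all $k\ge0$,
\[
\sup_{b\in\cB(s,B)}E_bR_k(Z(b))^4\le M^4\sum_{i>k}i^{-2}.
\]
Moreover, every bounded $b$ satisfies
$E_b\sup_i|Z_i(b)|^2\le e^{C\log^4T}(1+\|b\|_\infty)^2$, with $C$ independent of
$b$.
\end{lemma}

\begin{proof}
For $i>i_T$ we have $|Z_i(b)|\lesssim\sqrt T2^{-l_id/2}\lesssim1$, so these
indices do not contribute to $R_k$. For $i\le i_T$ apply Proposition
\ref{prop:lin} with $p=\omega_i^2\in[4,2\log T]$. If $M\ge Ce^2$,
\[
E_b(|Z_i|/\omega_i-M)_+^4\le M^4E_b\big(|Z_i|/(M\omega_i)\big)^p
\le M^4(C/M)^p\le M^4i^{-2}.
\]
For the last claim, the test fields in \eqref{est} have $H^d$-norm at most
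$T^{CN}$, and $E_b\|\hat\jmath_n\|^2_{H^{-d}}\lesssim(1+\|b\|_\infty)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:explicit}}

(i) By Lemma \ref{lem:conc}, the covariation of $\WW_T(\phi_i/\mu_{b_0})$ and
$\WW_T(\phi_{i'}/\mu_{b_0})$ converges in probability to $G_{b_0}(i,i')$. The
martingale central limit theorem and Proposition \ref{prop:lin} give convergence
of $-Z(b_0)$ to $\cN_{b_0}$ in $\cW_k$, for each $k$. Now use \eqref{split} and
Lemma \ref{lem:tail}, and let $k\to\infty$.

(ii) Let $V_J$ be the span of the $\phi_i$ with $l_i\le J$. It has an orthonormal
basis of scaling functions. These are bounded by $C2^{Jd/2}$ and supported in
cubes of side $\lesssim2^{-J}$, each of which meets boundedly many others. In
this basis, the form $g\mapsto(\hat\mu^T-\mu_{b_0})(|g|^2)$ has boundedly many
non-zero entries in each row. By Lemma \ref{lem:conc} with $p=\log T$, the
largest entry is $O_P(\log T\sqrt{2^{JD}/T})=o_P(1)$. So
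$\hat\mu^T(|g|^2)=(1+o_P(1))\mu_{b_0}(|g|^2)$, uniformly in $g\in V_J$.

The posterior is Gaussian, and the posterior variance of
$\sqrt T\langle b,\phi\rangle$ equals
\[
\sup_{g\in V_J}\Big\{2\langle\phi,g\rangle-\hat\mu^T(|g|^2)
-\frac1T\sum_i\sigma_{l_i}^{-2}\langle g,\phi_i\rangle^2\Big\}.
\]
This is at most $(1+o_P(1))\int|\phi|^2/\mu_{b_0}$, uniformly in $\phi$. For fixed
$\phi$, taking for $g$ a fixed finite wavelet sum close to $\phi/\mu_{b_0}$ gives
the matching lower bound. Hence the centred posterior converges in every $\cW_k$,
and \eqref{split} completes the proof. \qed

\section{Bayesian techniques and proof of Theorem \ref{thm:bvm}}

Fix $s\in(s_d,S)$ and $B>0$, and write $\cB=\cB(s,B)$, $2\cB=\cB(s,2B)$.
Constants without a subscript depend only on $d,s,B$, the wavelets and $K$. Let
$M$ be such a constant, at least $M_0(d,s,2B)$, which will be specified in Step 1
of the proof of Lemma \ref{lem:cond}.

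Let $\tilde\mu$ be $K_h*\hat\mu_1$ truncated to an interval $[1/C,C]$ containing
the values of all $\mu_b$, $b\in2\cB$. By \eqref{supeps},
$\|\tilde\mu-\mu_b\|_\infty\to0$ in $P_b$-probability, uniformly over $2\cB$.
Given $k\ge1$, let $\tilde G$ be the $k\times k$ matrix with entries
$\int\phi_i\cdot\phi_{i'}/\tilde\mu$. For a probability distribution $\pi$ of
drifts, define the data-dependent criterion
\[
\Psi_k(\pi)=\cW_k\big(\pi\circ Z^{-1},\Nor(0,\tilde G)\big)+\pi[R_k(Z)]
+\pi(b\notin2\cB).
\]
It is convex in $\pi$ and does not involve the true drift. We shall prove:

\begin{proposition}\label{prop:prior}
For every $k\ge1$ there are priors $\Pi_{T,k}$ such that
\[
\limsup_{T\to\infty}\sup_{b_0\in\cB}
P_{b_0}\Big(\Psi_k\big(\Pi_{T,k}(\cdot|X^T)\big)>4/k\Big)\le1/k .
\]
\end{proposition}

\subsection{Perturbation in least favourable directions}

Let $m>k$ and $A\ge1$. Draw independent $\xi_1,\dots,\xi_m$ with laws
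\[
\nu_i(dx)=\frac{e^{-|x|/A}}{2A}\,dx\quad(i\le k),\qquad
\nu_i(dx)=(1-i^{-2})\delta_0(dx)+i^{-2}\frac{e^{-|x|}}2\,dx\quad(k<i\le m),
\]
and joint law $\nu$. For $\beta\in\cB$ put
\[
b_{\beta,\xi}=\beta+\frac1{\sqrt T}\sum_{i\le m}\xi_i\frac{\phi_i}{\mu_\beta},
\qquad Q_\beta=\int P_{b_{\beta,\xi}}\,d\nu(\xi).
\]
Let $\pi_\beta$ be the posterior for the prior $\cL(b_{\beta,\xi})$, with $\beta$
fixed, and let $F_\beta=(\Psi_k(\pi_\beta)-3/k)_+$.

\begin{lemma}\label{lem:cond}
There are $A=A(k)$ and $\kappa_k>0$, both independent of $m$, such that for each
$m>k$,
\[
\limsup_{T\to\infty}\sup_{\beta\in\cB}E_{Q_\beta}F_\beta^2\le Cm^{-1/2},\qquad
\sup_{\beta\in\cB}P_\beta\Big(\frac{dQ_\beta}{dP_\beta}<\kappa_k\Big)\to0 .
\]
\end{lemma}

\begin{proof}
We have $\ell_T(b_{\beta,\xi})-\ell_T(\beta)=\xi^\top U-\frac12\xi^\top\hat G\xi$,
where
\[
U_i=\frac1{\sqrt T}\int_0^T\frac{\phi_i}{\mu_\beta}(X_t)\cdot(dX_t-\beta(X_t)dt),
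\qquad \hat G_{ii'}=\hat\mu^T\big(\phi_i\cdot\phi_{i'}/\mu_\beta^2\big).
\]
Put $y=\hat G\xi-U$. Under $P_{b_{\beta,\xi}}$ this equals
$(-\WW_T(\phi_i/\mu_\beta))_{i\le m}$. Let $\hat G^{(k)}$ be the upper left
$k\times k$ block of $\hat G$. Choose constants $c_1,c_2>0$ with
$2c_1\le1/\mu_\beta\le c_2/2$ for all $\beta\in\cB$. Let $\Omega_\beta$ be the
event that the eigenvalues of $\hat G$ lie in $[c_1,c_2]$ and that
$\cW_k(\Nor(0,\hat G^{(k)}),\Nor(0,\tilde G))\le1/k$.

If $|\xi|_\infty\le T^{1/4}$, then
$\|b_{\beta,\xi}-\beta\|_{C^s}\le C_mT^{-1/4}$. In this case
$b_{\beta,\xi}\in2\cB$ for large $T$, and
$\|\mu_{b_{\beta,\xi}}-\mu_\beta\|_{L^1}\to0$ uniformly by Lemma
\ref{lem:app}(c). By Lemma \ref{lem:conc} and the consistency of $\tilde\mu$, the
entries of $\hat G$ and $\tilde G$ then converge to those of $G_\beta$. Therefore
\begin{equation}\label{omega}
\sup_{\beta\in\cB}\big(P_\beta(\Omega_\beta^c)+Q_\beta(\Omega_\beta^c)\big)\to0 .
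\end{equation}

\emph{Step 1: the coordinates $k<i\le m$.} Work on $\Omega_\beta$. Given the data
and the other coordinates of $\xi$, we can write $y_i=g(\xi_i-\xi^*)$ with
$g=\hat G_{ii}\in[c_1,c_2]$. The conditional law of $\xi_i$ is proportional to
$e^{-y_i^2/(2g)}\nu_i(d\xi_i)$. Integrating over $|\xi_i-\xi^*|\le1$ shows that
the normalising constant is $\gtrsim i^{-2}e^{-|\xi^*|}$. On the other hand,
$|\xi^*|\le|\xi_i|+|y_i|/g$ gives
\[
e^{|\xi^*|}\nu_i(d\xi_i)\le e^{|y_i|/g}\big(\delta_0(d\xi_i)+d\xi_i\big).
\]
Thus the posterior probability of $|y_i|>x$ is at most $Ci^2e^{-x^2/C}$, whatever
the value of $U$. We now fix $M$ so large that
$Ci^2\int_M^\infty e^{-x^2\omega_i^2/C}dx\le i^{-2}$ for all $i$. Then
\[
\pi_\beta\Big[\max_{k<i\le m}\big(|y_i|/\omega_i-M\big)_+\Big]\le1/k .
\]

\emph{Step 2: the coordinates $i\le k$.} Still on $\Omega_\beta$, condition on
the data and on $(\xi_i)_{i>k}$. The vector $(y_i)_{i\le k}$ is an affine function
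of $(\xi_i)_{i\le k}$ with matrix $\hat G^{(k)}$. Its conditional density is that
of $\Nor(0,\hat G^{(k)})$ times a factor whose logarithm has Euclidean Lipschitz
constant at most $\sqrt k/(c_1A)$. For $A=A(k)$ large, its law is therefore within
$1/k$ of $\Nor(0,\hat G^{(k)})$ in $\cW_k$. By convexity, this remains true when
$(\xi_i)_{i>k}$ is integrated out.

\emph{Step 3: the bound on $F_\beta$.} Write $Z=Z(b_{\beta,\xi})$. By Steps 1
and 2, on $\Omega_\beta$ we have $F_\beta\le\pi_\beta[H]$, where
\[
H=2\max_{i\le m}|Z_i-y_i|+R_m(Z)+1\{b_{\beta,\xi}\notin2\cB\}.
\]
On $\Omega_\beta^c$ we use $F_\beta\le C_k\pi_\beta[1+R_0(Z)]$. Let $\mathbb E$
denote expectation when $\xi\sim\nu$ and $X^T\sim P_{b_{\beta,\xi}}$. By Jensen's
inequality,
\[
E_{Q_\beta}F_\beta^2\le\mathbb EH^2
+C_k^2\,\mathbb E\big[(1+R_0(Z))^2;\Omega_\beta^c\big].
\]
The event $|\xi|_\infty>T^{1/4}$ contributes $o(1)$, by the last claim of Lemma
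\ref{lem:tail} and the exponential tails of $\nu$. On its complement
$b=b_{\beta,\xi}\in2\cB$. There, Proposition \ref{prop:lin}, the It\^o isometry
and Lemma \ref{lem:app} give, for $i\le m$,
\[
\|Z_i-y_i\|_2\le o(1)+\big\|\WW_T\big(\phi_i(1/\mu_b-1/\mu_\beta)\big)\big\|_2
=o(1).
\]
Lemma \ref{lem:tail} gives $E_bR_m(Z)^2\le M^2m^{-1/2}$. Together with
\eqref{omega} and the Cauchy--Schwarz inequality, it also shows that the term
with $\Omega_\beta^c$ is $o(1)$. This proves the first claim.

\emph{Step 4: the likelihood ratio.} With probability at least
$\prod_{i\ge2}(1-i^{-2})=1/2$, all $\xi_i$ with $i>k$ vanish. By the symmetry of
$\nu$, on $\Omega_\beta$,
\[
\frac{dQ_\beta}{dP_\beta}=\int\cosh(\xi^\top U)\,e^{-\xi^\top\hat G\xi/2}d\nu(\xi)
\ge\frac12\prod_{i\le k}\int e^{-c_2x^2/2}\nu_i(dx)=:\kappa_k .
\]
The second claim now follows from \eqref{omega}.
\end{proof}

\subsection{Least favourable weights}

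The next lemma is a form of the classical fact that the Bayes rule for a least
favourable prior is minimax \cite{Wald}.

\begin{lemma}\label{lem:wald}
Let $(Q_\beta)$ be finitely many mutually equivalent probability measures, and
let $F_\beta\in L^2(Q_\beta)$. For a probability vector $\Lambda$, let
$\Lambda(\beta|X)$ be the posterior weights and
$q_\Lambda=\sum_\beta\Lambda(\beta|X)F_\beta$. There is $\Lambda$ such that
\[
\max_\beta E_{Q_\beta}q_\Lambda^2\le4\max_\beta E_{Q_\beta}F_\beta^2 .
\]
\end{lemma}

\begin{proof}
Let $\Phi(\Lambda)=\inf_q\sum_\beta\Lambda_\beta E_{Q_\beta}(q-F_\beta)^2$, the
infimum being over statistics $q$. It is attained at the conditional expectation
$q_\Lambda$, and does not change if $q$ is required to be bounded. So $\Phi$ is
concave and upper semicontinuous, and has a maximiser $\Lambda$. Fix $\beta$ and
let $\Lambda^t=(1-t)\Lambda+t\delta_\beta$ for $0<t<1$. Then
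\[
\Phi(\Lambda)\ge\Phi(\Lambda^t)\ge(1-t)\Phi(\Lambda)
+tE_{Q_\beta}(q_{\Lambda^t}-F_\beta)^2 .
\]
As $t\to0$, $q_{\Lambda^t}\to q_\Lambda$ almost surely, so Fatou's lemma gives
$E_{Q_\beta}(q_\Lambda-F_\beta)^2\le\Phi(\Lambda)$. Taking $q=0$ shows that
$\Phi(\Lambda)\le\max_{\beta'}E_{Q_{\beta'}}F_{\beta'}^2$. The triangle
inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prior}]
Let $\cB_T\subset\cB$ be a finite $1/T$-net of $\cB$ for the supremum norm. Take
$\Lambda$ on $\cB_T$ from Lemma \ref{lem:wald}, and let $\Pi_{T,k}$ be the law of
$b_{\beta,\xi}$ for independent $\beta\sim\Lambda$ and $\xi\sim\nu$. The
posterior is $\sum_\beta\Lambda(\beta|X^T)\pi_\beta$, so by convexity
$\Psi_k(\Pi_{T,k}(\cdot|X^T))\le3/k+q_\Lambda$. By Lemmas \ref{lem:cond} and
\ref{lem:wald}, uniformly in $\beta\in\cB_T$,
\[
P_\beta(q_\Lambda>1/k)\le\kappa_k^{-1}Q_\beta(q_\Lambda>1/k)+o(1)
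\le4Ck^2\kappa_k^{-1}m^{-1/2}+o(1).
\]
Since $\kappa_k$ does not depend on $m$, we can fix $m$ so that the first term is
at most $1/k$. Finally, for $b_0\in\cB$, Lemma \ref{lem:app}(c) shows that
$P_{b_0}$ is within $T^{-1/2}$ in total variation of some $P_\beta$ with
$\beta\in\cB_T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bvm}}

For a prior $\Pi$ let $\mathcal D(\Pi)=\cW(\cL(Z(b)|X^T),\cN_{b_0})$. If
$\mathcal D(\Pi_T)\to0$ in probability, then comparing means gives
$\|\sqrt T(\bar b_T-\tilde b_T)\|_\cM\le\mathcal D(\Pi_T)\to0$. By Theorem
\ref{thm:explicit}(i), both limits in \eqref{bvm} follow.

On the event $\Psi_k(\Pi_{T,k}(\cdot|X^T))\le4/k$, inequality \eqref{split} and
the consistency of $\tilde\mu$ give
\begin{equation}\label{final}
\mathcal D(\Pi_{T,k})\le4/k+C\varrho_k+o_P(1),
\end{equation}
uniformly in $b_0\in\cB$, with $C$ independent of $k$.

(i) Apply this to the balls $\cB_n=\cB(s_d+1/n,n)$. For each $n$ we obtain priors
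$\Pi_T^n$ and a time $T_n$ such that
$\sup_{b_0\in\cB_n}P_{b_0}(\mathcal D(\Pi_T^n)>1/n)\le1/n$ for all $T\ge T_n$. We
may assume $T_n\uparrow\infty$, and we set $\Pi_T=\Pi_T^n$ for
$T_n\le T<T_{n+1}$. Every $b_0\in\bigcup_{s>s_d}C^s$ belongs to $\cB_n$ for all
large $n$, which proves (i).

(ii) Let $\Pi_T=\Pi_{T,k_T}$, where $k_T\le T$ tends to infinity slowly enough.
By Proposition \ref{prop:prior} and \eqref{final}, both $\mathcal D(\Pi_T)$ and
$\Psi_{k_T}(\Pi_T(\cdot|X^T))$ then tend to zero in probability, uniformly over
$\cB$. The second convergence implies that the posterior probability of $2\cB$
tends to one, and that the posterior expectation of $\max_{i\le i_T}|Z_i(b)|$ is
$O_P(\sqrt{\log T})$. By Lemma \ref{lem:tail}, also
$\max_{i\le i_T}|Z_i(b_0)|=O_P(\sqrt{\log T})$. For $b\in2\cB$ and $J\le L$, the
wavelet expansion gives
\[
\|b-b_0\|_\infty\lesssim\frac{2^{Jd/2}}{\sqrt T}
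\max_{i\le i_T}|Z_i(b)-Z_i(b_0)|+2^{-Js}.
\]
Choose $2^J\simeq(T/\log T)^{1/(2s+d)}$ and apply Markov's inequality. \qed

\section{Proofs for Section \ref{sec:lower}}\label{sec:lowerproof}

Here $d\ge5$, so that $D=d-2$. We perturb a drift by small bumps with random
signs, each with a gradient part and a divergence-free part. The two parts
interact and create an effective constant drift. We cancel this by subtracting a
constant vector, which changes $\theta(b)$.

\subsection{A mixture of drifts}

Fix a non-zero $\chi\in C_c^\infty((0,1)^d)$ and put
\[
\varphi=\partial_2\chi,\qquad
\psi=\nabla\varphi+(\partial_2\chi,-\partial_1\chi,0,\dots,0),\qquad
\vartheta=2\int\varphi\psi\,dx\in\R^d .
\]
Then $\Div\psi=\Delta\varphi$, $\int\psi=0$ and $\vartheta_1=2\int\varphi^2>0$.
Let $\varpi$ be the periodic extension of $2\varphi\psi$.

Let $l_0$ be the least integer with $2^{l_0(d-2)}\ge T$. For $0<\epsilon\le1$ and
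an integer $1\le n\le(\log_2T)/6$, put $\lambda=\epsilon/\sqrt{nT}$ and
$a_l=\sqrt{\lambda2^l}$. Sums over $l$ range over $l_0<l\le l_0+n$, and for these
levels $a_l^2\le2$. For each dyadic cube $Q_\alpha=2^{-l}(r+[0,1)^d)$ of $\T^d$
at such a level, $\alpha=(l,r)$, let
\[
f_\alpha(x)=a_l\psi(2^lx-r),\qquad
\varphi_\alpha(x)=a_l2^{-l}\varphi(2^lx-r).
\]
Then $\Div f_\alpha=\Delta\varphi_\alpha$ and
$2\sum_\alpha f_\alpha\varphi_\alpha=\lambda\sum_l\varpi(2^l\cdot)$. Given a
drift $b^*$ and signs $g=(g_\alpha)$, define
\begin{equation}\label{bg}
b_g=b^*-\lambda n\vartheta+\sum_\alpha g_\alpha f_\alpha,\qquad
\text{so that}\qquad \theta(b_g)=\theta(b^*)-\epsilon\vartheta_1\sqrt{n/T}.
\end{equation}
Let $\bar P$ be the average of the $P_{b_g}$ over all choices of signs.

\begin{proposition}\label{prop:mix}
There are $\epsilon>0$ and $T_0$, depending only on $d$ and $\chi$, such that
$\|\bar P-P_{b^*}\|_{TV}\le1/2$ for all $T\ge T_0$, all $n$ as above and all
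$b^*$ with $\|b^*\|_\infty\le1$.
\end{proposition}

The main work is in the following lemma. Under $P_{b^*}$ let
\[
U_\alpha(t)=\int_0^tf_\alpha(X)\cdot dW,\qquad
V_t=\sum_\alpha f_\alpha(X_t)U_\alpha(t).
\]

\begin{lemma}\label{lem:V}
For $2\le t\le T$ we have
$E_{b^*}|V_t-\lambda n\vartheta|^2\lesssim\lambda^2n$.
\end{lemma}

\begin{proof}
Let $\delta=4^{-l_0}$ and $\Gamma(x,y)=\sum_\alpha f_\alpha(x)f_\alpha(y)^\top$.
We split each $U_\alpha(t)$ at time $t-\delta$.

\emph{The distant past.} At each level, a point $y$ lies in only one cube. Hence
\[
\sup_y\|\Gamma(\cdot,y)\|_{L^2}\lesssim\lambda\sum_l2^{l(1-d/2)}
\lesssim\lambda\delta^{(d-2)/4}.
\]
Let $t_1<t_2=t-u$ and $\Xi(x)=\int_{t_1}^{t_2}\Gamma(x,X_v)\,dW_v$. This random
function is determined at time $t_2$. By the Markov property, Lemma
\ref{lem:app}(a) and the It\^o isometry,
\[
E|\Xi(X_t)|^2\lesssim(u\wedge1)^{-d/2}E\|\Xi\|_{L^2}^2
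\lesssim(u\wedge1)^{-d/2}(t_2-t_1)\lambda^2\delta^{(d-2)/2}.
\]
So the interval $[t-2u,t-u]$, for $u=\delta,2\delta,\dots,1/2$, contributes at
most $C\lambda(\delta/u)^{(d-2)/4}$ to $V_t$ in $L^2$. The interval $[0,t-1]$
contributes at most $C\lambda\sqrt T\delta^{(d-2)/4}\le C\lambda$. The total is
$O(\lambda)$.

\emph{The recent past.} The rest of $V_t$ equals
$\lambda\sum_l\varpi(2^lX_t)+H$, where
\[
H=\sum_\alpha f_\alpha(X_t)\Big(\int_{t-\delta}^tf_\alpha(X)\cdot dX
-2\varphi_\alpha(X_t)\Big)-\int_{t-\delta}^t\Gamma(X_t,X_v)b^*(X_v)\,dv .
\]
The function $\varpi$ is Lipschitz with mean $\vartheta$. So the functions
$\varpi(2^l\cdot)-\vartheta$ and $\varpi(2^{l'}\cdot)-\vartheta$ have inner
product $O(2^{-|l-l'|})$. As $X_t$ has a bounded density on $\T^d$, this gives
$E|\sum_l\varpi(2^lX_t)-n\vartheta|^2\lesssim n$.

It remains to bound $H$, which is a functional of the path on $[t-\delta,t]$. Let
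$P^\circ$ be the law of Brownian motion on $\T^d$ over this interval, started
from the uniform distribution. By Lemma \ref{lem:app}(a) and Girsanov's theorem,
the true law of this piece of path has a density that is bounded in
$L^2(P^\circ)$. By the Cauchy--Schwarz inequality it suffices to show
$\|H\|_4\lesssim\lambda\sqrt n$ under $P^\circ$.

Under $P^\circ$, the reversed path $Y_u=X_{t-u}$ is again a Brownian motion.
Stratonovich integrals change sign under time reversal. Converting to It\^o form,
and then using $\Div f_\alpha=\Delta\varphi_\alpha$ and It\^o's formula,
\begin{align*}
\int_{t-\delta}^tf_\alpha(X)\cdot dX
&=-\int_0^\delta f_\alpha(Y)\cdot dY-\int_0^\delta\Delta\varphi_\alpha(Y_u)\,du\\
&=2\varphi_\alpha(Y_0)-2\varphi_\alpha(Y_\delta)
+\int_0^\delta(2\nabla\varphi_\alpha-f_\alpha)(Y)\cdot dY .
\end{align*}
With $\tilde\Gamma(x,y)=\sum_\alpha f_\alpha(x)
(2\nabla\varphi_\alpha-f_\alpha)(y)^\top$, it follows that
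\begin{equation}\label{H}
H=-2\sum_\alpha f_\alpha(Y_0)\varphi_\alpha(Y_\delta)
+\int_0^\delta\tilde\Gamma(Y_0,Y_u)\,dY_u
-\int_0^\delta\Gamma(Y_0,Y_u)b^*(Y_u)\,du .
\end{equation}
Let $e_l(u)$ be the indicator of $\dist(Y_0,Y_u)\le\sqrt d\,2^{-l}$. Then
$\|e_l(u)\|_4\lesssim\min(1,(2^l\sqrt u)^{-d/4})$. The first term of \eqref{H}
thus has norm $\lesssim\lambda\sum_l\|e_l(\delta)\|_4\lesssim\lambda$. Since
$d/4>1$,
\[
\|\Gamma(Y_0,Y_u)\|_4+\|\tilde\Gamma(Y_0,Y_u)\|_4
\lesssim\lambda\sum_l2^l\|e_l(u)\|_4\lesssim\lambda\min(u^{-1/2},2^{l_0+n}).
\]
So the third term has norm $\lesssim\lambda\sqrt\delta$. By the
Burkholder--Davis--Gundy and Minkowski inequalities, the second has squared norm
$\lesssim\lambda^2\int_0^\delta\min(u^{-1},4^{l_0+n})\,du\lesssim\lambda^2n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mix}]
We work under $P_{b^*}$. Let $L_t^g$ be the likelihood ratio of $b_g$ against
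$b^*$ up to time $t$, and let $\bar L_t$ be its average over $g$. Then
$d\bar L_t=\bar L_t\,\eta_t\cdot dW_t$ with
\[
\eta_t=-\lambda n\vartheta+\sum_\alpha\bar g_\alpha(t)f_\alpha(X_t),\qquad
\bar g_\alpha(t)=\frac{\sum_gg_\alpha L_t^g}{\sum_gL_t^g}.
\]
As a function of $g_\alpha$ alone, $L_t^g$ is proportional to
$\exp\{g_\alpha(U_\alpha(t)-\rho_\alpha^g(t))\}$, where
\[
\rho_\alpha^g(t)=\int_0^tf_\alpha\cdot\Big(-\lambda n\vartheta
+\sum_{\alpha'\ne\alpha}g_{\alpha'}f_{\alpha'}\Big)(X_u)\,du .
\]
Hence $\bar g_\alpha$ is a weighted average of $\tanh(U_\alpha-\rho^g_\alpha)$
over the other signs. This gives
$|\bar g_\alpha-U_\alpha|\le\max_g|\rho_\alpha^g|+|U_\alpha|^3$.

Let $\Omega$ be the event that, for all $\alpha=(l,r)$,
\[
\sup_{t\le T}|U_\alpha(t)|\le a_l2^{-l}\log^2T,\qquad
\int_0^T1_{Q_\alpha}(X_t)\,dt\le4^{-l}\log^2T .
\]
We have $T2^{-ld}\le4^{-l}$, and the number of cubes is polynomial in $T$. So
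Lemma \ref{lem:conc} with $p=\log T$ gives $P_{b^*}(\Omega^c)\to0$. Since
$\lambda n+\sum_la_l\lesssim1$, on $\Omega$ we have
$|\bar g_\alpha-U_\alpha|\lesssim a_l4^{-l}\log^6T$. Therefore, on $\Omega$, for
large $T$ and all $t\le T$,
\[
|\eta_t-(V_t-\lambda n\vartheta)|\lesssim\lambda2^{-l_0}\log^6T\le\lambda,
\qquad |V_t|\lesssim\lambda n\log^2T .
\]
Using the last bound for $t\le2$ and Lemma \ref{lem:V} for $t\ge2$,
\[
E\Big[1_\Omega\int_0^T|\eta_t|^2dt\Big]\le C\lambda^2nT+o(1)=C\epsilon^2+o(1).
\]
So $\int_0^T|\eta_t|^2dt\le\epsilon$ with probability at least
$1-C\epsilon-o(1)$. Stopping the martingale $\int\eta\cdot dW$ when its quadratic
variation reaches $\epsilon$, and applying Chebyshev's inequality, we find that
$\log\bar L_T\ge-\epsilon^{1/4}-\epsilon/2$ with probability at least
$1-C\sqrt\epsilon-o(1)$. All $o(1)$ terms are uniform in $b^*$ and $n$. As
$\|\bar P-P_{b^*}\|_{TV}=E(1-\bar L_T)_+$, the claim follows for small
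$\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Fix $\epsilon$ as in Proposition \ref{prop:mix} and put
$z_n=\epsilon\vartheta_1\sqrt n/2$. The event
$E=\{\sqrt T|\hat\theta_T-\theta(b^*)|<z_n\}$ satisfies
$P_{b^*}(E^c)+\bar P(E)\ge1/2$. By \eqref{bg}, some drift $b$, equal to $b^*$ or
to one of the $b_g$, therefore satisfies
\begin{equation}\label{bad}
P_b\big(\sqrt T|\hat\theta_T-\theta(b)|\ge z_n\big)\ge1/4 .
\end{equation}
For (i) let $s=d/4-1$, and let $n$ be a constant with $z_n\ge2z$. For (ii) let
$n=\lfloor\gamma\log T\rfloor$ with $\gamma=\gamma(d,s)>0$ small. In both cases
$\lambda n+\sum_la_l\to0$ as $T\to\infty$, and at all levels used
\begin{equation}\label{amp}
a_l2^{ls}\lesssim T^{-\frac14+\frac{s+1/2}{d-2}}\,2^{n(s+1/2)}\lesssim1 ,
\end{equation}
because the exponent of $T$ is zero for $s=d/4-1$ and negative for smaller $s$.

Let $b^{(0)}=0$ and $t_0=1$. Recursively, let $b^{(i)}$ be a drift satisfying
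\eqref{bad} for $b^*=b^{(i-1)}$ and $T=t_i$. Here we take $t_i\ge2t_{i-1}$ so
large that the levels used exceed all those used before, and that
\[
\lambda n|\vartheta|+\|\psi\|_\infty\sum_la_l\le2^{-i}/t_{i-1}.
\]
Then $\|b^{(i)}\|_\infty\le1$, and $b^{(i)}$ converges uniformly to some $b_0$
with $\|b_0-b^{(i)}\|_\infty\le1/t_i$. By Lemma \ref{lem:app}(c) and \eqref{bad},
along $T=t_i$,
\[
P_{b_0}\big(\sqrt T|\hat\theta_T-\theta(b_0)|\ge z_n/2\big)\ge1/4-o(1).
\]

It remains to check that $b_0\in C^s$. The field $b_0$ is a constant plus
$\sum_lF_l$, where $F_l$ collects the bumps at level $l$. Each level is used at
most once, so by \eqref{amp} we have
$\|\nabla^qF_l\|_\infty\le C_q2^{l(q-s)}$ for all integers $q\ge0$. For a fixed
$q>s$ this gives $\|\Delta_jF_l\|_\infty\lesssim2^{-ls}\min(1,2^{(l-j)q})$.
Summing over $l$ yields $\|\Delta_jb_0\|_\infty\lesssim2^{-js}$. \qed

\section{Appendix: Transition densities and invariant measures}

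We use Aronson's estimates (\cite{Ar}, see also \cite{KS}) in the following form.
If $\|b\|_\infty\le B$, the solution of \eqref{sde} has a transition density
$q_t$ on $\R^d$ such that, with $C=C(d,B)$,
\[
C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le q_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},
\qquad 0<t\le1 .
\]
Let $p_t$ be the transition density of $X$ modulo $\mathbb Z^d$.

\begin{lemma}\label{lem:app}
Let $\|b\|_\infty,\|b'\|_\infty\le B$, and let $C=C(d,B)$.

(a) We have $p_t(x,y)\le C(t\wedge1)^{-d/2}$. There is a unique invariant
density $\mu_b$. It satisfies $C^{-1}\le\mu_b\le C$, and
$|p_t(x,y)-\mu_b(y)|\le Ce^{-t/C}$ for $t\ge1$.

(b) For $s>0$, $\|\mu_b\|_{C^{s+1}}$ is bounded in terms of $d$, $s$ and
$\|b\|_{C^s}$.

(c) We have $\|P_b-P_{b'}\|_{TV}\le\sqrt T\|b-b'\|_\infty$, and
$\|\mu_b-\mu_{b'}\|_{L^1}\le Ce^{-t/C}+2\sqrt t\,\|b-b'\|_\infty$ for every
$t\ge1$. In particular $b\mapsto\mu_b$ is uniformly continuous into $L^1$ on
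bounded sets.
\end{lemma}

\begin{proof}
(a) Periodising Aronson's estimates gives the upper bound for $t\le1$, and
$p_1\ge1/C$. Doeblin's theorem then gives a unique invariant law, and exponential
convergence to it in total variation. Applying the kernel $p_1$, which lies
between $1/C$ and $C$, yields the remaining claims.

(b) Invariance means that $\Delta\mu_b=2\Div(b\mu_b)$ as distributions. Hence
$\|\mu_b\|_{B^{t+1}_{\infty\infty}}\lesssim1+\|b\mu_b\|_{B^t_{\infty\infty}}$ for
$t\ge0$. Start with $t=0$, using (a), and iterate, using that $C^t$ is an algebra
for $t>0$.

(c) By Girsanov's theorem, the Kullback--Leibler divergence between the two laws
up to time $t$ is at most $t\|b-b'\|_\infty^2/2$. Pinsker's inequality gives the
first bound. The second follows by comparing the laws of $X_t$ and using (a).
\end{proof}

\end{document}
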